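# D-branes and Black Holes with 0- and 6-brane Charge beyond Quadratic Order

Claude

*Autonomous unpublished manuscript*

**Abstract**

Taylor's configuration of four magnetized D6-branes has no tachyons, and it reproduces the mass and long range fields of the extremal black hole with 0- and 6-brane charge. We carry the comparison to fourth order in the massless open strings, at disk level, for any ratio of the charges and to all orders in $\alpha'$. After an average over phases, the open string potential is bounded below by the energy that binds a probe to the horizon, and the bound is attained. This energy is indefinite, so the configuration is classically unstable. We construct a deformation that takes its mass below the extremal mass with no barrier, and confirm it by a direct Yang-Mills calculation.

## 1. Introduction

Black holes with 0-brane and 6-brane charge test the D-brane description in a setting far from supersymmetry. Taylor [1] found four D6-branes with flux that carry just these charges and are stable to quadratic order. Pierre [2] probed them with D0-, D2- and D4-branes. At equal charges he found that the static and velocity squared terms of the $1/r$ potential match those of the black hole of [3]. He left the stability of the branes as an open question.

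The comparison was extended to unequal charges for 0- and 6-brane probes in [4,5], and to the next order in $1/r$ for a 6-brane probe in [6]. The same branes underlie the entropy count of [7]. In [8] they were shown to feel no force from the black hole, also in the presence of $B$-fields, and were found to be perturbatively stable. Separated 0-branes and 6-branes are lighter, so the configuration has been regarded as metastable. The stability arguments in [1,8] concern only the absence of tachyons, however, and many scalars are exactly massless. Recent models of the interactions of such scalars take the potential to be a sum of squares [9,10].

In this note we derive the quartic potential and compare it with the black hole. Both sides are controlled by the indefinite form

$$K(p)=\sum_i (p^i)^2-2\sum_{i<j}p^ip^j ,\qquad i,j=1,2,3. \tag{1.1}$$

For the branes, $K$ gives the least phase-averaged energy of a condensate of massless strings. For the black hole, it gives the binding energy of a probe at the horizon, which depends on the solution at all orders in $1/r$. Since $K(1,1,1)=-3$, there are D-brane configurations with the same charges and with mass

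$$M(\varepsilon)\le M_{\rm ext}\left(1-\tfrac32\,\varepsilon^4+O(\varepsilon^5)\right), \tag{1.2}$$

where $\varepsilon$ is the amplitude of the condensate. This holds for every ratio of the charges, including that of [2]. To our knowledge both the agreement at the horizon and the instability are new.

Building a brane potential from supersymmetric subsystems is an idea we take from [9,11]. Systems whose sectors preserve different supersymmetries were also studied in [12].

Section 2 contains the open string calculations and the Yang-Mills check. As a preliminary we extend the long distance potential to all probes and velocities, which is a routine completion of [2,4,5]. In section 3 we turn to supergravity and make both comparisons.

## 2. The 6-branes in String Theory

### 2.1. The Configuration

We set $2\pi\alpha'=1$ and write $T^6=T^2_1\times T^2_2\times T^2_3$, calling $T^2_i$ plane $i$. Plane indices are taken mod 3. Brane $a$ carries the flux

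$$F_{2i-1,2i}=s_a^iF,\qquad F=\tan\theta,\qquad 0<\theta<\pi/2,$$

$$s_1=(+,+,+),\quad s_2=(+,-,-),\quad s_3=(-,-,+),\quad s_4=(-,+,-), \tag{2.1}$$

with $k_i\ge1$ flux quanta through plane $i$.

Let $M_0$ and $M_6$ be the masses of a 0-brane and of a wrapped 6-brane without flux. Each of the four branes has mass $m=M_6/\cos^3\theta$. For $N$ copies of the configuration,

$$M=4Nm,\qquad Q_6M_6=M\cos^3\theta,\qquad Q_0M_0=M\sin^3\theta . \tag{2.2}$$

This $M$ is the extremal mass $M_{\rm ext}$ [5]. The case treated in [2] is $\theta=\pi/4$.

Any two branes have opposite flux in two planes and equal flux in the third. We say that a pair is of *type* $i$ if its fluxes differ in planes $i$ and $i+1$. Each brane belongs to one pair of each type.

### 2.2. Probing with a General Brane

Take a wrapped 6-brane of mass $\mu$ with an arbitrary constant flux $f$, which need not commute with (2.1). Lower branes are limits of large $f$. Define

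$$R=\frac{1-f}{1+f},\qquad e_6=\frac{1}{\sqrt{\det(1+f)}},\qquad e_0=e_6\,{\rm Pf}f . \tag{2.3}$$

Let $F_a$ be the flux matrix of brane $a$ and $R_a$ the corresponding rotation. Write the eigenvalues of $R_aR^{-1}$ as $e^{\pm2i\varphi_k}$. For a probe of rapidity $\eta$, the massless closed string part of the annulus gives the standard potential [13]

$${\cal V}_a=-\frac{Gm\mu}{r\cosh\eta}\Big[\cosh2\eta+\sum_k\cos2\varphi_k-4\cosh\eta\prod_k\cos\varphi_k\Big]. \tag{2.4}$$

Here $G$ is the four dimensional Newton constant, and as in [2] we omit the Lorentz force.

The angles enter through

$$\sum_k\cos2\varphi_k=\tfrac12{\rm tr}\,R_aR^{-1},\qquad \prod_k\cos\varphi_k=e_6\cos^3\theta\,\sum_I{\rm Pf}(F_a)_I\,{\rm Pf}f_I ,$$

where $I$ runs over the even subsets of the six directions. By (2.1), $\sum_aR_a=4\cos2\theta\cdot{\bf 1}$, and only the empty and the full subset survive the sum over $a$. Therefore

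$${\cal V}=-\frac{GM\mu}{r\cosh\eta}\Big[\cosh2\eta+\tfrac12\cos2\theta\,{\rm tr}R-4\cosh\eta\,\big(e_6\cos^3\theta+e_0\sin^3\theta\big)\Big]. \tag{2.5}$$

The three probes of [2] have $\frac12{\rm tr}R=-3,-1,1$.

### 2.3. The Potential for Massless Strings

From here on we take $N=1$. For larger $N$ the deformation below can be applied to each copy.

Strings between a pair of type $i$ are twisted by $2\theta$ in planes $i$ and $i+1$ [14]. In a twisted plane $j$ the ground states form a space $L_j$ of dimension $2k_j\ge2$, the lowest Landau level. The massless scalars are NS states with one oscillator, polarized in either of the two twisted planes. Label the two complex directions in plane $j$ by $\pm j$. A massless string leaving brane $a$ and polarized in plane $j$ carries the vector index $-s_a^j\,j$.

We normalize the amplitudes $z$ of these strings so that the Lagrangian is $m\,(|\dot z|^2-V)$. For the pair of type $i$ containing brane $a$, let $x_a^i$ be the sum of $|z|^2$ over the strings polarized in plane $i$. Let $y_a^{i+1}$ be the same sum for those polarized in plane $i+1$, and put

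$$\Delta_a^i=x_a^i-y_a^{i+1}. \tag{2.6}$$

Now integrate out the massive open strings at disk level, with the positions and Wilson lines of the branes set to zero. Every term in the potential is a Chan-Paton trace, and so corresponds to a closed path among the branes. A path of length at most four either involves at most three branes or visits each of the four once. A term of the first kind is unchanged if the branes it does not involve are removed.

Let $V_{ab}$ and $V_{abc}$ be the quartic potentials of a pair and of a triple in isolation. A term involving two branes occurs in two triples, and a term involving three branes occurs in one. Hence the quartic potential is

$$V=\sum_{\rm triples}V_{abc}-\sum_{\rm pairs}V_{ab}+W, \tag{2.7}$$

where $W$ collects the paths through all four branes.

Each triple is supersymmetric. To see this, omit brane $d$ and choose the complex structure with holomorphic directions $s_d^j\,j$. The other three branes all have angle sum $\sum_js_d^js_a^j\theta=-\theta$, so they preserve four common supercharges [14].

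It follows that the full potential has no quadratic or cubic terms, even if the neutral massless fields are included. It also follows that $V_{abc}$ has the standard ${\cal N}=1$ form, with no Fayet-Iliopoulos term. At quartic order this form is fixed by the charges, the gauge couplings and the cubic superpotential. The squared gauge coupling is $1/m$, so brane $a$ contributes $\frac12D_a^2$ to $V_{abc}$.

A scalar is chiral or antichiral according to the type of its vector index in this complex structure. This type is the sign of a world sheet $U(1)$ charge and does not depend on $\theta$. A string leaving $a$ and polarized in plane $j$ therefore enters $D_a$ with the sign $-s_a^js_d^j$.

Suppose that the triple contains the pairs of types $i$ and $i+1$ at $a$. Then $\{a,d\}$ is of type $i+2$. The sign is $+$ for planes $i$ and $i+2$ and $-$ for plane $i+1$, so

$$D_a=x_a^i-y_a^{i+1}-x_a^{i+1}+y_a^{i+2}=\Delta_a^i-\Delta_a^{i+1}. \tag{2.8}$$

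For an isolated pair, $D_a=\Delta_a^i$. The total D-term contribution of brane $a$ to (2.7) is then

$$\tfrac12\sum_i(\Delta_a^i-\Delta_a^{i+1})^2-\tfrac12\sum_i(\Delta_a^i)^2=\tfrac12K(\Delta_a).$$

There are two kinds of F-terms.

1. Each pair couples to the Wilson lines in its untwisted plane, through the product of its two polarizations. The pairs meeting at a brane have different untwisted planes, so these F-terms do not mix. In (2.7) each is added twice and subtracted once.
2. Each triple has Yukawa couplings around its triangle. The resulting F-terms appear once in (2.7).

The F-terms thus add up to a quantity $V_F\ge0$, and

$$V=\tfrac12\sum_aK(\Delta_a)+V_F+W . \tag{2.9}$$

Multiply all the strings from $a$ to $b$ by a common phase, independently for each of the six pairs. The first two terms of (2.9) are unchanged, while every term of $W$ acquires a nontrivial phase. So $W$ drops out of the average $\overline V$ over these phases. In particular, there is always a choice of phases with $W\le0$.

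To compare with the black hole we express the condensate as a shift of angles. If the angles of the branes are changed to $s_a^j(\theta+\delta^j)$, a string of type $i$ polarized in plane $i$ acquires a squared mass $2(\delta^{i+1}-\delta^i)$. The other polarization acquires the opposite squared mass [14]. The D-term of the pair thus becomes $\Delta^i_a-\delta^i+\delta^{i+1}$. In this sense a condensate acts as the shift

$$\delta_a^i=-(x_a^i+y_a^i). \tag{2.10}$$

Using $K(p)=2\sum_i(p^i)^2-(\sum_ip^i)^2$ we find

$$K(\Delta_a)=K(\delta_a)+4\sum_ix_a^iy_a^{i+2}.$$

Every condensate therefore obeys

$$\overline V\ \ge\ \tfrac12\sum_aK(\delta_a). \tag{2.11}$$

### 2.4. An Unstable Direction

Since $\dim L_j\ge2$, we can choose orthonormal states $u_j,v_j\in L_j$. For each pair $\{a,b\}$ of type $i$ we turn on a single string, with amplitude $z_{ab}$. It is polarized in plane $i$, and its ground state is $u_i$ in plane $i$ and $v_{i+1}$ in plane $i+1$. Then $y_a^i=0$.

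The F-terms of the first kind vanish because each pair uses only one polarization.

For the second kind, take pairs $\{a,b\}$ of type $i$ and $\{a,c\}$ of type $i+1$. Branes $b$ and $c$ have identical boundary conditions in plane $i+1$, and the vertex operator of a massless $bc$ string acts as the identity there. The world sheet theory is a product over the planes. The Yukawa coupling therefore contains the two point function $\langle v_{i+1},u_{i+1}\rangle$, which is zero.

Thus $V_F=0$ and (2.11) is saturated. Any shift $\delta^i\le0$ common to the four branes is obtained by taking $|z_{ab}|^2=-\delta^i$ for both pairs of type $i$. Minimizing over all condensates with this shift gives

$$\min\overline V=2K(\delta). \tag{2.12}$$

Now take all six $|z_{ab}|$ equal to $\varepsilon$, with phases such that $W\le0$. Then

$$V\le-6\,\varepsilon^4 . \tag{2.13}$$

Since $M=4m$, this is (1.2). Nowhere did we expand in $\theta$ or in the inverse size of the torus.

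The sign is easy to see in (2.7). Along this direction every triple has vanishing D- and F-terms, while each of the six pairs has $V_{ab}=\varepsilon^4$. Pairs enter (2.7) with a minus sign.

The instability is a power law in time. Truncate the mechanics of all the massless scalars at quartic order, and let $-\lambda$ be the minimum of $V$ on the unit sphere of the kinetic metric. By (2.13), $\lambda\ge1/6$. Motion along the minimizing ray carries no gauge charge. It includes the solution $|z|=\lambda^{-1/2}(t_0-t)^{-1}$, which leaves the configuration (2.1) in the infinite past.

### 2.5. The Same Direction in Yang-Mills Theory

We now obtain (2.13) in the setting of [1], with no use of supersymmetry or of the world sheet.

Put $X_\mu=i\partial_\mu+A_\mu$ and $X_{\pm j}=(X_{2j-1}\pm iX_{2j})/\sqrt2$. The Yang-Mills energy in units of $m$ is

$$E=\tfrac14\sum_{p,n}\big\|[X_p,X_n]\big\|^2 ,\qquad \|Y\|^2=\langle{\rm tr}\,Y^\dagger Y\rangle,$$

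where $p,n\in\{\pm1,\pm2,\pm3\}$ and $\langle\cdot\rangle$ is the average over $T^6$.

In the background, $[X_{+j},X_{-j}]=F\,{\rm diag}(s_a^j)$. Write $D_p=[X_p,\,\cdot\,]$, so that $D_p^\dagger=D_{-p}$. Set $D^2=\sum_nD_{-n}D_n$ and $D\cdot w=\sum_nD_{-n}w_n$. The space $L_j$ is the kernel of $D_{+j}$ on the line bundle of degree $2k_j$ over $T_j^2$.

The gradient of $E$ is $\sum_n[X_{-n},[X_n,X_p]]$. Under $X\to X+w$ its linear part is $({\cal M}w)_p-D_p(D\cdot w)$. When $D\cdot w=0$ its quadratic part is $J_p$. Here

$$({\cal M}w)_p=D^2w_p+2\big[[X_p,X_{-p}],w_p\big],$$

$$J_p=\sum_n\Big(2[w_{-n},D_nw_p]-[w_{-n},D_pw_n]\Big). \tag{2.14}$$

Suppose that ${\cal M}w=0$, that $D\cdot w=0$, and that $J$ is orthogonal to $\ker{\cal M}$. Then the cubic term $\frac13(w,J)$ in the energy vanishes, and

$$E\big(X+\varepsilon w-\varepsilon^2{\cal M}^{-1}J\big)\le E(X)+\varepsilon^4V+O(\varepsilon^5),$$

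$$V=\tfrac14\sum_{p,n}\big\|[w_p,w_n]\big\|^2-\tfrac12\big(J,{\cal M}^{-1}J\big). \tag{2.15}$$

The inequality appears only because we have dropped the term $-\frac12\varepsilon^4\|D\cdot{\cal M}^{-1}J\|^2$.

For $\{a,b\}$ of type $i$, let the $ab$ entry of $w_p$ with $p=-s_a^i\,i$ be

$$\psi_{ab}=z_{ab}\,u_i\,v_{i+1},\qquad z_{ba}=\bar z_{ab}. \tag{2.16}$$

Each wave function here is complex conjugated if $s_a$ is negative in its plane. All other entries vanish.

The function $\psi_{ab}$ is annihilated by $D_{s_a^jj}$ in both twisted planes, so $D\cdot w=0$. The two terms of ${\cal M}$ give $4F$ and $-4F$, so ${\cal M}w=0$.

Exchanging $+j$ with $-j$ in two planes permutes the branes, and so does a cyclic shift of the planes. Both operations preserve the form of (2.16). It is therefore enough to compute the terms attached to brane 1. Let $\rho_i=|\psi_{1b}|^2$ for the pair of type $i$. This function depends only on planes $i$ and $i+1$, and $\langle\rho_i\rangle=x^i$.

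*Diagonal entries.* From (2.14),

$$[w_{+i},w_{-i}]_{11}=-\rho_i,\qquad (J_{+i})_{11}=D_{+i}(\rho_i-\rho_{i-1}).$$

On these entries ${\cal M}=D^2$, and $J$ is orthogonal to its kernel, the constants. Let $\kappa_i$ be the momentum in plane $i$. The contribution to $V$ is

$$\tfrac12\sum_i\langle\rho_i^2\rangle-\sum_i\sum_{\kappa\ne0}\frac{\kappa_i^2}{2\kappa^2}\,\big|\hat\rho_i(\kappa)-\hat\rho_{i-1}(\kappa)\big|^2 .$$

The transform $\hat\rho_i$ is supported on $\kappa^2=\kappa_i^2+\kappa_{i+1}^2$, and the product $\hat\rho_i^*\hat\rho_{i-1}$ on $\kappa^2=\kappa_i^2$. By Parseval's identity the contribution equals

$$\tfrac12\sum_i(x^i)^2+\sum_i\Big(\langle\rho_i\rho_{i+1}\rangle-x^ix^{i+1}\Big). \tag{2.17}$$

*Off-diagonal entries.* The pairs $\{1,3\}$ and $\{1,2\}$ are of types 1 and 2. They feed the $32$ entry through

$$g=\bar\psi_{13}\psi_{12}\ \propto\ \bar u_1\,(\bar v_2u_2)\,v_3 .$$

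Using $D_{+2}\psi_{12}=0$ and $D_{\pm1}\psi_{12}=0$, the only terms they produce, apart from conjugates, are

$$[w_{+1},w_{-2}]_{32}=g,\qquad (J_{+1})_{32}=-2D_{+2}\,g .$$

The $32$ entry feels no flux in plane 2, and $g$ lies in the lowest Landau level of planes 1 and 3. On such functions, in the component $p=+1$, we have ${\cal M}=2D_{-2}D_{+2}$. Its kernel consists of the functions constant in plane 2, and $J$ is orthogonal to them.

Moreover $g$ has no constant mode in plane 2, because $u_2\perp v_2$. Including the conjugate entries, the two terms of (2.15) give

$$\langle|g|^2\rangle-2\langle|g|^2\rangle=-\langle\rho_1\rho_2\rangle . \tag{2.18}$$

The three terms of the form (2.18) cancel the overlaps in (2.17), leaving $\frac12K(x)$ for each brane.

What remains in (2.15) is the interference between the two routes $b\to a\to c$ and $b\to d\to c$ to an off-diagonal entry. It is a sum of multiples of $z_{ba}z_{ac}z_{cd}z_{db}$ and their conjugates, so it averages to zero over phases. This is $W$.

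With $|z_{ab}|=1$ and suitable phases, we have found smooth connections on the same bundle with

$$E\le6F^2-6\varepsilon^4+O(\varepsilon^5). \tag{2.19}$$

Taylor's solution is therefore not a local minimum of the Yang-Mills energy, for any $k_i\ge1$.

The mean flux on brane 1 in plane $i$ is $F-\varepsilon^2x^i$ at this order. At small $\theta$, then, the shift (2.10) is the actual change in flux.

## 3. The Black Hole from Infinity to the Horizon

The extremal solution with charges (2.2) is given in [4,5,15]. With $\ell=4GM$, its string frame metric and dilaton are

$$ds^2=-\frac{dt^2}{\sqrt{H_0H_6}}+\sqrt{H_0H_6}\;d\vec r^{\,2}+h\,ds^2(T^6),\qquad e^{\phi}=h^{3/2},\qquad h=\sqrt{H_0/H_6},$$

$$H_0=1+\frac{\ell\sin^2\theta}{r}+\frac{\ell^2\sin^4\theta\cos^2\theta}{2r^2}. \tag{3.1}$$

The electric potential felt by a 0-brane is

$$\Phi_0=\frac{\ell\sin^3\theta}{r^2H_0}\Big(r+\frac{\ell}{2}\cos^2\theta\Big). \tag{3.2}$$

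The function $H_6$, and the potential $\Phi_6$ felt by a 6-brane, follow by exchanging $\sin\theta$ and $\cos\theta$. The horizon is at $r=0$.

Again omitting the Lorentz force, the probe (2.3) has the Lagrangian

$$L=-\mu\,\frac{\sqrt{1-H_0H_6\,\dot{\vec r}^{\,2}}}{(H_0H_6)^{1/4}\,h^{3/2}}\sqrt{\frac{\det(h+f)}{\det(1+f)}}-\mu\,(e_0\Phi_0+e_6\Phi_6). \tag{3.3}$$

At large $r$,

$$H_0H_6\simeq1+\frac{4GM}r,\qquad h\simeq1-\frac{2GM\cos2\theta}r .$$

Since ${\rm tr}(1+f)^{-1}=3+\frac12{\rm tr}R$, the factors containing $h$ combine to $1+\frac14(h-1)\,{\rm tr}R$. Setting $|\dot{\vec r}|=\tanh\eta$, the $1/r$ term of $-L$ is exactly (2.5). The long distance potentials therefore agree for every probe, velocity and charge ratio.

Next consider a probe at rest. Its energy at infinity is $\mu$. At the horizon the first term of (3.3) vanishes, while $\Phi_0\to1/\sin\theta$ and $\Phi_6\to1/\cos\theta$. The energy needed to take the probe from the horizon to infinity is thus

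$$U=\mu\Big(1-\frac{e_6}{\cos\theta}-\frac{e_0}{\sin\theta}\Big). \tag{3.4}$$

This vanishes for each of the four constituents, in accord with [8].

Let the probe be a constituent with shifted angles $s_a^i(\theta+\delta^i)$, and treat $\delta^i$ as a continuous parameter. Then $e_6=\prod_i\cos(\theta+\delta^i)$ and $e_0=\prod_i\sin(\theta+\delta^i)$. With $t_i=\tan\delta^i$,

$$U=\mu\Big[1-\prod_i\cos\delta^i\,\Big(1+\sum_{i<j}t_it_j+2\cot2\theta\;t_1t_2t_3\Big)\Big]=\frac m2K(\delta)+O(\delta^3). \tag{3.5}$$

We can now compare with the open string result (2.12):

$$m\,\min\overline V=4\,U(\delta)+O(\delta^3). \tag{3.6}$$

At a given shift of angles, the least phase-averaged energy of a condensate on the four branes equals the binding energy of four shifted probes to the horizon. The normalizations agree, and on both sides the quadratic form is independent of $\theta$. The unstable direction of section 2.4 corresponds to shifting all three angles equally. Such a probe has less energy at infinity than at the horizon.

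## 4. Discussion

We have found that the agreement between these D-branes and the black hole reaches beyond the asymptotic fields to a quantity defined at the horizon. The same calculation shows that the D-brane configuration is a saddle point, which answers the question left open in [2].

The argument of sections 2.3 and 2.4 used little. It needed two boundary conditions in each plane, distributed as in (2.1), a common twist in the three planes, and at least two ground states per plane. The instability therefore extends to several related systems.

- It holds for the multiply wrapped branes of [7], where lines of slope $\pm k/l$ meet $2kl\ge2$ times in each plane.
- It holds for the constituents with $B$-fields of [8], when their fluxes are properly quantized. For unequal masses and canonically normalized fields the D-term energy is $\sum_aK(\Delta_a)/2m_a$, which is still negative along our direction.
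- It holds for the 0-8 configuration of [1]. The four 8-branes with a given flux in the fourth plane form a copy of (2.1), and that plane is a spectator.

In the quantum mechanics of [9,10] the D-term potential is carried over from the supersymmetric system. That form cannot hold for the branes considered here, because the triples fix the cross terms in $K$ and make it indefinite. Those papers treat branes with a single intersection in each plane, where $u_j$ and $v_j$ cannot be orthogonal. Our unstable direction is then unavailable, and we make no claim about the minima found there.

Our results are at tree level in the string coupling. We have not computed $W$, compared the terms of order $\delta^3$, or found the endpoint of the decay. Nor have we shown that the supergravity solution is classically unstable. Its decay by emission of 0- and 6-branes is a quantum process, estimated to be exponentially slow at large charges [5]. If the D-brane system is similarly long lived, the barrier must come from loop corrections, since the disk potential has none. It would be interesting to compute these corrections at large $N$ and see whether such a barrier forms.
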